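\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Connected regions generate their causal completions\\ in interacting conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The timelike tube theorem enlarges a region, without changing its algebra, by deforming the timelike curves it contains. We show that interaction makes these curves unnecessary. In a conformal field theory in dimension $d\geq 3$ with a stress tensor and no other conserved current of spin at least two, every bounded connected open set has the same von Neumann algebra as its causal completion. The reason is that the observables near the two ends of a null segment generate all observables along it. In particular, arbitrarily small neighbourhoods of three points generate the observables of a whole double cone. These statements carry over to flat and open Robertson-Walker spacetimes. We also prove that the equality fails for the free Klein-Gordon field of any mass in Minkowski spacetime of dimension $d\geq4$.
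\end{abstract}

\section{Introduction}

A quantum field theory assigns a von Neumann algebra $\cA(\cO)$ to each open set $\cO$ of spacetime, and different sets may well receive the same algebra. One would like to know how far $\cO$ can be enlarged without adding observables. The natural limit is the causal completion $\cO^{\perp\perp}$, the largest set with the same causal complement as $\cO$. The equality
\begin{equation}\label{goal}
 \cA(\cO)=\cA(\cO^{\perp\perp})
\end{equation}
underlies Haag's tentative postulate that the net respects the lattice of causally complete regions (\cite{Haag}, see also \cite{CM}). It is known to fail for free massless fields when $\cO$ consists of two timelike separated pieces. We refer to \cite{HSSS,Witten} for recent discussions.

The main general result in the direction of (\ref{goal}) is the timelike tube theorem of Borchers and Araki (\cite{Borchers,Araki}). Strohmaier \cite{Stroh} proved it for the Klein-Gordon field on spacetimes which are analytic in time. Combining it with causal propagation he obtained an envelope $\mathcal{E}(\cO)\subset\cO^{\perp\perp}$ with the same algebra as $\cO$. For such envelopes in Minkowski spacetime see \cite{TW}. Strohmaier and Witten (\cite{SW1,SW2}) extended the timelike tube theorem to general fields with suitable analytic states on analytic spacetimes. All these results rest on unique continuation across a hypersurface. They do not distinguish free from interacting fields, and they stop short of (\ref{goal}) even for connected sets. A spacelike helix, for instance, can join two timelike separated points. The causal completion of a thin tube around it contains the double cone between these points, but the tube contains only very short timelike curves.

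We prove (\ref{goal}) for all bounded connected $\cO$ in interacting conformal field theories in dimension $d\geq3$. Here ``interacting'' means that the stress tensor is the only conserved current of spin at least two. This is the customary criterion, since currents of higher spin force free correlation functions (\cite{MZ,AD}). We also show that for the free Klein-Gordon field the helix is a counterexample. Thus (\ref{goal}) for connected regions is a dynamical property, which cannot be deduced from the spectrum condition, locality and causal propagation.

The positive result has two ingredients. First, the averaged null energy along a null segment is affiliated with the algebra generated at the two ends. That this operator occurs in the product of two fields near the light cone is well known (\cite{FGG}). It is the basis of the derivation of the averaged null energy condition by Hartman, Kundu and Tajdini \cite{HKT}, and a related expansion was used in \cite{BCFM} to argue that interacting theories have no observables on finite null slabs. For a statement about algebras the expansion has to be controlled against every vector of the Hilbert space, and we do this with an estimate for representations of $\mathfrak{sl}(2,\rz)$. Second, two terms localized at the ends complete the averaged null energy to a local generator of translations. This generator carries every observable from one end along the segment. The counterexample is of a different nature. It is built from plane fronts indexed by an infinite binary tree, whose intersections with the helix cancel in pairs.

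The positive result is non-perturbative and axiomatic. Its hypotheses are expected to hold, for example, in the critical Ising and $O(N)$ models in $d=3$, but we do not construct a model. The counterexample is unconditional.

\section{Causal geometry}

We work in Minkowski spacetime $\rz^d$, $d\geq3$, with signature $(+,-,\ldots,-)$. We use the coordinates $u=x^0-x^1$, $v=x^0+x^1$, $y=(x^2,\ldots,x^{d-1})$, so that $x\cdot x=uv-|y|^2$, and put $k=\partial_v$. Gradients are Lorentzian, hence $\nabla u=2k$. The straight segment from $p$ to $q$ is $[p,q]$. We write $J=J^+\cup J^-$, and $I(p,q)=I^+(p)\cap I^-(q)$ if $q\in I^+(p)$.

\subsection{Causal completions}

The causal complement of $\cO$ is $\cO^\perp=\rz^d\setminus J(\cO)$. For open $\cO$ we have $J(\cO)=I^+(\cO)\cup I^-(\cO)$ and therefore
\begin{equation}\label{completion}
 \cO^{\perp\perp}=\{x;\ J(x)\subset I^+(\cO)\cup I^-(\cO)\}.
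\end{equation}
This set contains $\widehat\cO:=I^+(\cO)\cap I^-(\cO)$, the union of the double cones with tips in $\cO$.

\begin{lem}\label{relative}
 If $\cO$ is bounded and open, then $\cO^{\perp\perp}$ is open. If moreover $\overline\cO$ lies in a causally convex open set $M$, the causal completion of $\cO$ in the spacetime $M$ is $\cO^{\perp\perp}\cap M$.
\end{lem}
\begin{proof}
 Let $x\notin\cO^{\perp\perp}$, say $x'\in J^+(x)\cap\cO^\perp$. The segment $[x,x']$ misses $I^+(\cO)$. Its first point $x''$ outside $I^-(\cO)$ thus belongs to $\cO^\perp$, and either $x''=x$ or $x''\in J^+(x)\cap J^-(\overline\cO)$. Hence $x''$ stays bounded when $x$ does, which shows that the complement of $\cO^{\perp\perp}$ is closed. Also $x\in M$ implies $x''\in M$, which gives the second claim.
\end{proof}

\subsection{Steps across a compact set}

The following vector fields will serve as smeared Cauchy surfaces.

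\begin{definition}
 Let $K$ be compact. A real smooth vector field $w$ of compact support is a \emph{step across $K$} if there is a smooth function $\theta$, equal to $0$ for all sufficiently negative $x^0$ and to $1$ for all sufficiently large $x^0$, such that $\supp(w-\nabla\theta)\cap J(K)=\emptyset$.
\end{definition}

The intersection of $J(K)$ with a slab $|x^0|\leq R$ is compact. Consequently a step across $K$ is also a step across a compact neighbourhood of $K$. Furthermore any two steps across $K$ satisfy
\begin{equation}\label{twosteps}
 w_1-w_2=\nabla\zeta+w',\qquad \zeta\in C_0^\infty(\rz^d),\quad \supp w'\cap J(K)=\emptyset.
\end{equation}
To see this, let $\zeta$ be $\theta_1-\theta_2$ times a test function which equals $1$ near $J(K)\cap\supp(\theta_1-\theta_2)$.

For $0<r<\frac12$ we define a box around the null segment $[0,k]$ and its two ends by
\begin{gather*}
 Z=\{|u|<r,\ |y|<r,\ -r<v<1+r\},\\
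 Z_0=Z\cap\{v<r\},\qquad Z_1=Z\cap\{v>1-r\}.
\end{gather*}

\begin{lem}\label{nullstep}
 There is a step across $[0,k]$ of the form $w=F(u,y)\chi(v)k+\tilde w$, where $F$ and $\chi$ are real test functions, $\chi=1$ on $[0,1]$, $\supp(F\chi)\subset Z$ and $\supp\tilde w\subset Z_0\cup Z_1$.
\end{lem}
\begin{proof}
 Let $\Theta$ be smooth, $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Let $g$ be smooth and non-decreasing with zero set $[0,1]$, and $g(v)=v$ for large $|v|$. Put
 \[
  \theta=\Theta\big((u+g(v))/\epsilon\big).
 \]
 Since $u+g(v)-2x^0$ is bounded, $\theta$ has the required values for large $|x^0|$. On $J^+([0,k])$ we have $u\geq0$, $v\geq0$ and $|y|^2\leq uv$, so the points of $\supp\nabla\theta$ in this set satisfy $0\leq u\leq\epsilon$ and $0\leq g(v)\leq\epsilon$. On $J^-([0,k])$ we have $u\leq0$, $v\leq1$ and $|y|^2\leq|u|(1-v)$, and we find $-\epsilon\leq u\leq0$ and $-\epsilon\leq g(v)\leq0$. Hence $J([0,k])\cap\supp\nabla\theta$ lies in any given neighbourhood of $[0,k]$ once $\epsilon$ is small.

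 Choose a cutoff $\rho(u,y)\chi(v)$ supported in $Z$, with $\rho=1$ near $0$ and $\chi=1$ near $[0,1]$. For small $\epsilon$ the field $w=\rho\chi\nabla\theta$ is a step across $[0,k]$. For $0\leq v\leq1$ it equals $Fk$ with $F=2\epsilon^{-1}\rho\,\Theta'(u/\epsilon)$.
\end{proof}

\begin{lem}\label{timestep}
 Let $\cO$ be bounded and open and $x\in\cO^{\perp\perp}$. Then there are a point $p\in\cO$ and a step across $[p,x]$ with support in $\widehat\cO$.
\end{lem}
\begin{proof}
 By (\ref{completion}) and time reflection we may assume $x\in I^+(p)$ with $p\in\cO$. Then $J([p,x])=J^+(p)\cup J^-(x)$. Consider the closed sets
 \[
  S_0=J^-(x)\setminus I^+(\cO),\qquad S_1=J^+(p)\cup\big(J^-(x)\setminus I^-(\cO)\big).
 \]
 They are disjoint, because $S_1\subset I^+(\cO)$ by (\ref{completion}). Time is bounded above on $S_0$ and below on $S_1$. For large $R$ there is therefore a smooth $\theta$ which is $0$ near $S_0\cup\{x^0\leq-R\}$ and $1$ near $S_1\cup\{x^0\geq R\}$. The set $J([p,x])\cap\supp\nabla\theta$ is a compact subset of $\widehat\cO$. Take $w=\rho\nabla\theta$ with $\rho\in C_0^\infty(\widehat\cO)$ equal to $1$ near this set.
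\end{proof}

\subsection{Sets which contain their null chords}

\begin{lem}\label{convex}
 Let $\cG$ be an open set with the following properties.
 \begin{enumerate}
  \item If a future directed timelike segment $[p,q]$ lies in $\cG$, so does $I(p,q)$.
  \item If the endpoints of a null segment lie in $\cG$, so does the segment.
 \end{enumerate}
 Then $I(p,q)\subset\cG$ whenever $p$ and $q\in I^+(p)$ belong to the same component of $\cG$.
\end{lem}
\begin{proof}
 Let $c:[0,1]\to\cG$ be a path from $p$ to $q$, and let $s_0$ be the last parameter with $c(s_0)\notin I^+(p)$. The segment $[p,c(s_0)]$ is null or a point, so it lies in $\cG$. Hence the set $S$ of all $s\in(s_0,1]$ with $[p,c(s)]\subset\cG$ is non-empty, and it is open in $(s_0,1]$.

 Suppose $s_n\in S$ tends to $s>s_0$, and put $a_n=c(s_n)-p$. For some fixed $\epsilon>0$ and all large $n$ the segments $[p-\epsilon a_n,c(s_n)+\epsilon a_n]$ lie in $\cG$. So do their double cones, and these contain $[p,c(s)]$ for large $n$. Thus $S$ is also closed. It follows that $[p,q]\subset\cG$, and we apply the first property once more.
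\end{proof}

\begin{definition}
 An open set $\cO$ is \emph{null-connected} if any two of its points can be joined by a finite chain of paths in $\cO$ and null segments with endpoints in $\cO$.
\end{definition}
\noindent
Every connected open set is null-connected.

\section{Conformal fields and their local algebras}\label{setting}

\subsection{Assumptions}

We consider a Wightman theory of Bose fields on a Hilbert space $\cH$, with unique vacuum $\Omega$ and translations $U(a)=e^{iP(a)}$. Let $\cP(V)$ be the $*$-algebra generated by the fields smeared with test functions in $C_0^\infty(V)$. It acts on the dense domain $\cD=\cP(\rz^d)\Omega$. Scalar products are linear in the second argument. We assume the following.

\begin{description}
\item[(A) Local algebras.] There is an isotone, local and translation covariant net $V\mapsto\cA(V)$ of von Neumann algebras, indexed by the open sets. It is additive, i.e. $\cA(\bigcup V_i)$ is generated by the $\cA(V_i)$. The fields are associated with it in the weak sense (cf. \cite{DSW}):
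\begin{equation}\label{weak}
 \langle Y^*\xi,b\eta\rangle=\langle\xi,bY\eta\rangle,\qquad Y\in\cP(V),\ b\in\cA(V)',\ \xi,\eta\in\cD.
\end{equation}

\item[(C) Conformal symmetry.] $U$ extends to a unitary positive energy representation of the universal cover of the conformal group, which fixes $\Omega$. The fields $\Phi_\alpha$ are primary, of dimensions $\Delta_\alpha>0$, with the usual transformation law for each test function and all group elements close enough to the identity. The closed spans $\cH_\alpha$ of the vectors $\Phi_\alpha(f)\Omega$ are irreducible, and
$\cH=\cz\Omega\oplus\bigoplus_\alpha\cH_\alpha$.
Only finitely many $\Delta_\alpha$ lie below any bound. One of the fields is a hermitian scalar $\phi$, of dimension $\Delta$.

\item[(T) Stress tensor.] One of the fields is a hermitian, conserved, symmetric and traceless tensor $T_{\mu\nu}$ of dimension $d$. For real test tensors $f$ the operator $T(f)$ is essentially self-adjoint on $\cD$. If $V$ is bounded, $a\in\rz^d$ and $w$ is a step across $\overline V$, then
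\begin{equation}\label{ward}
 [T(a\otimes w),Y]=[P(a),Y]\quad\text{on }\cD,\qquad Y\in\cP(V).
\end{equation}

\item[(I) Interaction.] No $\Phi_\alpha$ other than $T$ is a conserved symmetric traceless tensor of rank at least two.
\end{description}

By (\ref{twosteps}), conservation and locality, the left side of (\ref{ward}) does not depend on the choice of $w$. Thus (\ref{ward}) is just the usual meaning of $P_\mu=\int T_{\mu0}\,d^{d-1}x$.

\subsection{Known facts}

The theorem of Borchers and Araki (\cite{Borchers,Araki}) holds for every additive translation covariant net with the spectrum condition. We use it in this form:
\begin{equation}\label{tube}
 \cA(I(p,q))\subset\cA(V)\quad\text{if $q\in I^+(p)$ and $[p,q]\subset V$.}
\end{equation}

We also need some standard conformal kinematics (see \cite{Mack1,Mack2} for $d=4$ and \cite{PRV} for general $d$). A symmetric traceless primary of rank $\ell$ is called a field of spin $\ell$. We take it hermitian, and call $\tau_\alpha=\Delta_\alpha-\ell$ its twist. The lowest eigenspace of the conformal Hamiltonian in $\cH_\alpha$ has eigenvalue $\Delta_\alpha$ and carries the spin $\ell$ representation of $SO(d)$. The quadratic Casimir operator $\mathsf C$ has the value
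\begin{equation}\label{casimir}
 \Delta_\alpha(\Delta_\alpha-d)+\ell(\ell+d-2)
\end{equation}
on $\cH_\alpha$. If $\ell\geq1$, then $\tau_\alpha\geq d-2$, with equality exactly for conserved fields.

Let $z\in\cz^d$ have past directed timelike imaginary part, and let $n$ be a real null vector. For a field of spin $\ell$ we denote by $\Psi_\alpha(z,n)$ the analytically continued vector $\Phi_\alpha(\bar z)\Omega$ with all indices contracted with $n$. These vectors are total in $\cH_\alpha$. Put $s(x)=-x\cdot x$. For real $x$ one has $s(z-x)\notin(-\infty,0]$, and we use principal powers. For spacelike separated $x_0,x_1$, with $s_i=s(z-x_i)$,
\begin{equation}\label{three}
 \langle\Psi_\alpha(z,n),\phi(x_0)\phi(x_1)\Omega\rangle
 =\kappa_\alpha\,\frac{s(x_0-x_1)^{\tau_\alpha/2-\Delta}}{s_0^{\tau_\alpha/2}s_1^{\tau_\alpha/2}}
 \Big(n\cdot\Big(\frac{z-x_0}{s_0}-\frac{z-x_1}{s_1}\Big)\Big)^{\ell}
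\end{equation}
with a real constant $\kappa_\alpha$. If $\Phi_\alpha$ is not a symmetric traceless tensor, then $\phi(x_0)\phi(x_1)\Omega$ is orthogonal to $\cH_\alpha$. Finally, writing $T_{kk}=T_{\mu\nu}k^\mu k^\nu$,
\begin{equation}\label{two}
 \langle\Psi_T(z,n),T_{kk}(x)\Omega\rangle=c_T\,\frac{(n\cdot N(z-x))^2}{s(z-x)^{d+2}},
 \qquad N(z)=s(z)k+2(k\cdot z)z,
\end{equation}
with real $c_T\neq0$.

We have $\kappa_T\neq0$. Indeed, choose a real test function $f_0$, a step $w$ across a neighbourhood of its support, and a real $f_1$ supported spacelike to both. With $Q=T(a\otimes w)$, (\ref{ward}) gives
\[
 2i\,\mathrm{Im}\langle Q\Omega,\phi(f_0)\phi(f_1)\Omega\rangle=\langle\Omega,[P(a),\phi(f_0)]\phi(f_1)\Omega\rangle .
\]
The right side is non-zero for suitable $a,f_0,f_1$, since the two-point function of $\phi$ is a non-zero multiple of $s^{-\Delta}$.

\subsection{Two properties of the stress tensor}

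Let $\cK(V)$ be the closure of the real linear space $\{Y\Omega;\ Y=Y^*\in\cP(V)\}$. The first lemma says that affiliation can be tested on the vacuum.

\begin{lem}\label{affiliation}
 Let $V$ be bounded and open, and let $Q=T(f)$ with a real test tensor $f$, not necessarily supported in $V$. If $Q\Omega\in\cK(V)$, then $\overline Q$ is affiliated with $\cA(V)$.
\end{lem}
\begin{proof}
 By (\ref{weak}), every $\xi\in\cK(V)$ satisfies $\langle\xi,b\Omega\rangle=\langle\Omega,b\xi\rangle$ for all $b\in\cA(V)'$. Choose a double cone $W$ spacelike to $V\cup\supp f$. We take $\xi=Q\Omega$ and replace $b$ by $c_1^*bc_2$ with $c_1,c_2\in\cA(W)$. This gives
 \begin{equation}\label{sandwich}
  \langle c_1Q\Omega,bc_2\Omega\rangle=\langle c_1\Omega,bc_2Q\Omega\rangle.
 \end{equation}
 For $Y\in\cP(W)$, the prescription $b'\eta\mapsto b'Y\eta$ defines an operator on the span of $\cA(W)'\cD$, which is well defined and closable by (\ref{weak}). Its closure is affiliated with $\cA(W)$. Cutting off its absolute value we obtain elements of $\cA(W)$ which converge to $Y$ on each vector of $\cD$. So (\ref{sandwich}) holds with $Y_1,Y_2\in\cP(W)$ in place of $c_1,c_2$. These commute with $Q$, whence
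 \begin{equation}\label{commute}
  \langle Q\xi,b\eta\rangle=\langle\xi,bQ\eta\rangle,\qquad\xi,\eta\in\cP(W)\Omega.
 \end{equation}

 The space $\cP(W)\Omega$ is dense in $\cD$ for the graph norm of $Q$, by the Reeh-Schlieder argument. Namely, for $\eta_1,\eta_2\in\cH$ and $Y=\Phi_{\alpha_1}(x_1)\cdots\Phi_{\alpha_n}(x_n)$ the tempered distribution $\langle\eta_1,Y\Omega\rangle+\langle\eta_2,QY\Omega\rangle$ inherits the momentum support of $Y\Omega$. It is thus the boundary value of a function holomorphic in a tube, and it vanishes identically if it vanishes on $W^n$. Hence (\ref{commute}) holds on the domain of $\overline Q$. As $\overline Q$ is self-adjoint, it commutes with $b$.
\end{proof}

\begin{lem}\label{transport}
 Let $w$ be a step across $[p,p+a]$ and $Q=T(a\otimes w)$. There is a ball $V$ around $p$ such that
 \[
  e^{it\overline Q}Ae^{-it\overline Q}=U(ta)AU(ta)^*,\qquad A\in\cA(V),\quad 0\leq t\leq1.
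 \]
\end{lem}
\begin{proof}
 Write $P=P(a)$. We first approximate $P$ by charges which are rescaled in both space and time, as in \cite{Requardt}. Let $w_1$ be a step across the closed unit ball, $w_R(x)=R^{-1}w_1(x/R)$ and $Q_R=T(a\otimes w_R)$. Then $w_R$ is a step across the ball of radius $R$. Since $T$ has dimension $d$, a dilation transforms $Q_R$ into $R^{-1}Q_1$. Hence $Q_R\Omega$ and $Q_R^2\Omega$ tend to zero. For $Y\in\cP(\rz^d)$ and large $R$, (\ref{ward}) gives $Q_RY\Omega=PY\Omega+YQ_R\Omega$ and
 \[
  \|YQ_R\Omega\|^2=\langle Q_R^2\Omega,Y^*Y\Omega\rangle-\langle Q_R\Omega,PY^*Y\Omega\rangle\longrightarrow0.
 \]
 Thus $Q_R\eta\to P\eta$ for all $\eta\in\cD$.

 Let $W$ be a bounded open neighbourhood of $[p,p+a]$ such that $w$ is a step across $\overline W$. By (\ref{twosteps}) and conservation, $Q_R-Q$ is localized spacelike to $W$ for large $R$. Using (\ref{weak}) and letting $R\to\infty$ we get
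 \begin{equation}\label{PQ}
  \langle Q\xi,B\eta\rangle-\langle\xi,BQ\eta\rangle=\langle P\xi,B\eta\rangle-\langle\xi,BP\eta\rangle,
  \qquad B\in\cA(W),\ \xi,\eta\in\cD.
 \end{equation}
 Choose $V$ with $\overline V+[0,a]\subset W$. For $A\in\cA(V)$ put $A_t=U(ta)AU(ta)^*$. After averaging $A$ over small translations in the direction $a$, which is undone at the end by a weak limit, we may assume that $A_t$ is continuously differentiable in norm. For $0\leq t\leq1$ it lies in $\cA(W)$, and (\ref{PQ}) gives
 \[
  \langle\xi,\dot A_t\eta\rangle=i\langle\overline Q\xi,A_t\eta\rangle-i\langle\xi,A_t\overline Q\eta\rangle .
 \]
 This extends from $\cD$ to the domain of $\overline Q$. For $\xi,\eta$ in that domain, $\langle e^{it\overline Q}\xi,A_te^{it\overline Q}\eta\rangle$ therefore has derivative zero.
\end{proof}

\section{The null energy between two regions}

We begin with a bound for the low momentum part of a smooth vector. The point is that it is uniform in the lowest weight. For a representation of the universal cover of $SL(2,\rz)$, let $P$ and $L$ be the generators belonging to the vector fields $\partial_u$ and $\frac12(1+u^2)\partial_u$.

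\begin{lem}\label{lowmomentum}
 Consider an orthogonal sum of irreducible unitary lowest weight representations with weights $h\geq h_0\geq\frac12$. There is a constant $C$, depending only on $h_0$, such that for all $\mu>0$ and all $\xi$ in the domain of $L^{h_0+1}$
 \[
  \|1_{[0,\mu]}(P)\xi\|\leq C\mu^{h_0}\|L^{h_0+1}\xi\|.
 \]
\end{lem}
\begin{proof}
 It suffices to treat one summand. We realize it on $L^2(\rz_+,dp)$ with $P$ acting as multiplication by $p$. The normalized eigenfunction of $L$ with eigenvalue $h+n$ is the Laguerre function
 \[
  e_n(p)=\Big(\frac{2\,n!}{\Gamma(n+2h)}\Big)^{1/2}(2p)^{h-1/2}e^{-p}L_n^{(2h-1)}(2p).
 \]
 For $\beta,x\geq0$ one has $|L_n^{(\beta)}(x)|\leq\binom{n+\beta}{n}e^{x/2}$ (\cite{AS}, 22.14.13). Since $2h\geq1$, we also have $\Gamma(n+2h)/n!\leq(n+2h)^{2h-1}$ and $\Gamma(2h)\Gamma(2h+1)\geq\frac12$. Therefore
 \[
  \int_0^\mu|e_n|^2dp\leq\frac{\Gamma(n+2h)\,(2\mu)^{2h}}{n!\,\Gamma(2h)\Gamma(2h+1)}\leq2\big(4\mu(n+h)\big)^{2h}.
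 \]
 The left side is at most $1$, so the last exponent may be replaced by $2h_0$. For $\xi=\sum c_ne_n$ this gives $\|1_{[0,\mu]}(P)\xi\|\leq\sqrt2(4\mu)^{h_0}\sum|c_n|(n+h)^{h_0}$. Now apply the Cauchy-Schwarz inequality and $\sum(n+h)^{-2}\leq\pi^2/2$.
\end{proof}

\begin{pro}\label{nullenergy}
 Let $F(u,y)$ and $\chi(v)$ be real test functions with $\supp(F\chi)\subset Z$ and $\chi=1$ on $[0,1]$. Then
 \[
  T(F\chi\,k\otimes k)\,\Omega\in\cK(Z_0\cup Z_1).
 \]
\end{pro}
\begin{proof}
 We fix $F\neq0$ and abbreviate $\cK=\cK(Z_0\cup Z_1)$ and $S(g)=T(F(u,y)g(v)\,k\otimes k)$.

 \medskip\noindent{\sl Step 1: a family of vectors in $\cK$.}
 By (I), a field of spin $\ell$ and twist at most $d-2$ is either $T$, a conserved vector field, or a scalar of dimension at most $d-2$. There are finitely many of these. By (\ref{casimir}) the value of $\mathsf C$ is $2d$ for $T$, and it is non-positive for the others and for the vacuum. Let $\Pi$ be a real polynomial which vanishes at these non-positive values and satisfies $\Pi(2d)=1$.

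 Let $f_0,f_1$ be real test functions with spacelike separated supports, contained in $\{|v|<r\}$ and $\{|v-1|<r\}$ respectively, and put
 \[
  \xi=\Pi(\mathsf C)\,\phi(f_0)\phi(f_1)\Omega .
 \]
 This vector lies in the sum $\cH_+$ of $\cH_T$ and those $\cH_\alpha$ which belong to symmetric traceless fields of twist greater than $d-2$. The conformal Lie algebra acts on the test functions by real differential operators. Hence $\xi$ is a smooth vector for $U$, and $\xi=Y\Omega$ with a symmetric field polynomial $Y$ whose test functions are supported in $\supp f_0\cup\supp f_1$.

 The map $\delta_\lambda(u,v,y)=(\lambda^2u,v,\lambda y)$ is the product of a boost and a dilation. As $\lambda\to0$ it contracts compact sets onto the line $\rz k$. Define
 \[
  \xi_\lambda=\lambda^{2-d}\,U(F)U(\delta_\lambda)\xi,\qquad U(F)=\int F(u,y)\,U(u,0,y)\,du\,dy,
 \]
 where $U(u,0,y)$ is the translation by the vector with these coordinates. For small $\lambda$ the translates of $\delta_\lambda(\supp f_i)$ which occur here lie in $Z_i$. Since $F$ is real, $\xi_\lambda\in\cK$.

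 \medskip\noindent{\sl Step 2: the family is bounded.}
 The conformal vector fields
 \[
  \partial_u,\qquad u\partial_u+\tfrac12\,y\cdot\partial_y,\qquad X=u^2\partial_u+u\,y\cdot\partial_y+|y|^2\partial_v
 \]
 span a copy of $\mathfrak{sl}(2,\rz)$. Let $P=P(\partial_u)$, and let $L$ be the generator of $\frac12(\partial_u+X)$. Let $\bar L$ be defined like $L$ with $u$ and $v$ exchanged. Then $L+\bar L$ is the conformal Hamiltonian, and $\bar L-L$ generates a plane rotation in the group $SO(d)$ which commutes with it.

 For a field of spin $\ell$, the eigenspace of $L+\bar L$ in $\cH_\alpha$ with eigenvalue $\Delta_\alpha+n$ arises from the lowest one by applying $n$ raising operators. These transform as a vector under $SO(d)$, so $|\bar L-L|\leq\ell+n$ on this eigenspace. Thus $L$ has pure point spectrum and $2L\geq\tau_\alpha$ on $\cH_\alpha$. It follows that $\cH_+$ is an orthogonal sum of lowest weight representations with weights at least $h_0=(d-2)/2\geq\frac12$.

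 Integration by parts in $u$ shows that $U(F)(1+P)^d$ is bounded. Moreover $U(\delta_\lambda)^*PU(\delta_\lambda)=\lambda^{-2}P$. A dyadic decomposition and lemma \ref{lowmomentum} now give
 \begin{align*}
  \|U(F)U(\delta_\lambda)\xi\|&\leq C\,\|(1+\lambda^{-2}P)^{-d}\xi\|\\
  &\leq C'\sum_{m\geq0}2^{-md}\,\|1_{[0,2^m\lambda^2]}(P)\xi\|\leq C''\lambda^{d-2}.
 \end{align*}
 So $\|\xi_\lambda\|$ is bounded.

 \medskip\noindent{\sl Step 3: the weak limit.}
 By step 2 it suffices to find the limit of the scalar products with the vectors $\Psi_\alpha(z,n)\in\cH_+$. We have
 \[
  U(\delta_\lambda)\phi(x_0)\phi(x_1)\Omega=\lambda^{2\Delta}\phi(\delta_\lambda x_0)\phi(\delta_\lambda x_1)\Omega,
  \qquad s(\delta_\lambda x)=\lambda^2s(x).
 \]
 By (\ref{three}), $\langle\Psi_\alpha(z,n),\xi_\lambda\rangle$ is $\lambda^{\tau_\alpha-(d-2)}$ times an integral over a fixed compact set, whose integrand converges uniformly. It tends to zero unless $\Phi_\alpha=T$.

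 For $T$ we must evaluate the $z$-dependent factors of (\ref{three}) at the limit points $x+v_0k$ and $x+v_1k$. Here $x=(u,0,y)$, and $v_i$ is the $v$-coordinate of $x_i$. The function $\sigma(t)=s(z-x-tk)$ is affine in $t$, and $N=N(z-x-tk)$ does not depend on $t$. A direct computation gives
 \[
  \frac{z-x-v_0k}{\sigma(v_0)}-\frac{z-x-v_1k}{\sigma(v_1)}=\frac{(v_1-v_0)\,N}{\sigma(v_0)\sigma(v_1)} .
 \]
 With $j=d/2+1$ and Euler's beta function $B$, the factors in question thus equal
 \[
  \frac{(v_1-v_0)^2(n\cdot N)^2}{\sigma(v_0)^j\sigma(v_1)^j}
  =\frac{(v_1-v_0)^{1-d}}{B(j,j)}\int_{v_0}^{v_1}\big((t-v_0)(v_1-t)\big)^{d/2}\,\frac{(n\cdot N)^2}{\sigma(t)^{d+2}}\,dt .
 \]
 This is Feynman's parameter formula, which applies because $\sigma(t)$ avoids $(-\infty,0]$. The last fraction is the two-point function (\ref{two}) up to $c_T$, and the weight is that of the light-cone expansion in \cite{FGG,HKT}. We conclude that $\xi_\lambda$ converges weakly to a non-zero real multiple of $S(g)\Omega$, where
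 \[
  g(t)=\iint f_0(x_0)f_1(x_1)\,\frac{s(x_0-x_1)^{d/2-1-\Delta}}{(v_1-v_0)^{d-1}}\,(t-v_0)_+^{d/2}(v_1-t)_+^{d/2}\,dx_0\,dx_1 .
 \]
 Shifting both $v_i$ by $t$ shows that $g$ is smooth, and its support lies in $(-r,1+r)$. Since $\cK$ is weakly closed, $S(g)\Omega\in\cK$.

 \medskip\noindent{\sl Step 4: removing the weight.}
 Let $\eta\in\cH$ satisfy $\mathrm{Re}\langle\eta,\cK\rangle=0$. Then $m=\mathrm{Re}\langle\eta,S(\cdot)\Omega\rangle$ is a distribution on $(-r,1+r)$ with support in $[r,1-r]$. The function
 \[
  G(a,b)=m\Big(t\mapsto\big((t-a)(b-t)\big)^{d/2}\Big)
 \]
 is defined and real analytic for all $a<r$ and $b>1-r$. If $|a|<r$ and $|b-1|<r$, we may concentrate $f_0$ and $f_1$ at the spacelike separated points $(0,a,0)$ and $(0,b,y)$, $y\neq0$. Step 3 says that $m(g)=0$, and in the limit we obtain $G(a,b)=0$. By analyticity $G$ vanishes identically. Hence
 \[
  m(\chi)=m(1)=\lim_{R\to\infty}R^{-d}G(-R,R)=0 .
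 \]
 As $\eta$ was arbitrary, $S(\chi)\Omega\in\cK$.
\end{proof}

\section{The local structure of an interacting conformal field}

Throughout this section the theory satisfies the assumptions (A), (C), (T) and (I) of section \ref{setting}, and $d\geq3$.

\begin{theorem}\label{chord}
 Let $V_0$ and $V_1$ be open neighbourhoods of the endpoints of a null segment. Then the segment has an open neighbourhood $V$ with
 \[
  \cA(V)\subset\cA(V_0)\vee\cA(V_1).
 \]
\end{theorem}
\begin{proof}
 Choose inertial coordinates in which the segment is $[0,k]$, and take $r$ so small that $Z_0\cup Z_1\subset V_0\cup V_1$. Let $w$ be the step of lemma \ref{nullstep} and
 \[
  Q=T(k\otimes w)=T(F\chi\,k\otimes k)+T(k\otimes\tilde w).
 \]
 The last term belongs to $\cP(Z_0\cup Z_1)$, so proposition \ref{nullenergy} gives $Q\Omega\in\cK(Z_0\cup Z_1)$. By lemma \ref{affiliation} the unitaries $e^{it\overline Q}$ belong to $\cA(Z_0\cup Z_1)$. By lemma \ref{transport} they carry the algebra of a small ball $W\subset Z_0$ around $0$ onto $\cA(W+tk)$ for $0\leq t\leq1$. By additivity we can take $V=W+[0,k]$.
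\end{proof}

\begin{theorem}\label{main}
 Let $\cO$ be a bounded open set which is connected or, more generally, null-connected. Then
 \[
  \cA(\cO)=\cA(\cO^{\perp\perp}).
 \]
\end{theorem}
\begin{proof}
 Let $\cG$ be the union of all open sets $V$ with $\cA(V)\subset\cA(\cO)$. By additivity $\cA(\cG)=\cA(\cO)$. Because of (\ref{tube}) and theorem \ref{chord}, $\cG$ has both properties of lemma \ref{convex}. The second property shows that $\cO$ lies in a single component of $\cG$. The lemma then gives $\widehat\cO\subset\cG$.

 Let $x\in\cO^{\perp\perp}$. Take $p\in\cO$ and the step $w$ across $[p,x]$ from lemma \ref{timestep}, and put $Q=T((x-p)\otimes w)$. Then $Q\in\cP(\widehat\cO)$, so lemma \ref{affiliation} gives $e^{i\overline Q}\in\cA(\widehat\cO)\subset\cA(\cO)$. By lemma \ref{transport} this unitary carries the algebra of a small ball around $p$ onto that of a ball around $x$. Hence $x\in\cG$. We have shown $\cO\subset\cO^{\perp\perp}\subset\cG$, which proves the theorem.
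\end{proof}

The observables of a double cone can thus be obtained from very little of it.

\begin{cor}\label{threepoints}
 Let $q\in I^+(p)$, and let $z$ be any point which is null separated from both $p$ and $q$. For arbitrarily small open neighbourhoods $V_p,V_z,V_q$ of these points,
 \[
  \cA(I(p,q))\subset\cA(V_p)\vee\cA(V_z)\vee\cA(V_q).
 \]
\end{cor}
\begin{proof}
 The union of three balls around these points is null-connected, and its causal completion contains $I(p,q)$.
\end{proof}

As in \cite{Stroh}, the algebra $\cA(\gamma)$ of a curve is the intersection of the algebras of its open neighbourhoods. There it was computed for timelike curves. Here no condition on the curve is needed, since every neighbourhood of it contains a bounded connected one.

\begin{cor}\label{curves}
 For every continuous curve $\gamma:[0,1]\to\rz^d$ one has $\cA(\gamma)=\bigcap_V\cA(V^{\perp\perp})$, where $V$ runs through the bounded open neighbourhoods of $\gamma$. In particular $\cA(I(p,q))\subset\cA(\gamma)$ for any two points $p$ and $q\in I^+(p)$ on the curve.
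\end{cor}

\begin{exa}
 A flat Robertson-Walker spacetime with any smooth scale factor is conformal to a time slab of Minkowski spacetime, possibly of infinite thickness. One with hyperbolic spatial sections is conformal to a region $\{x\in I^+(0);\ a<x\cdot x<b\}$. Both sets are causally convex, and the net of a conformal theory on such a spacetime is obtained by pulling back $\cA$. By lemma \ref{relative}, every relatively compact connected open set in these spacetimes has the same algebra as its causal completion.
\end{exa}

\begin{rem}
 Theorem \ref{main} does not cover two regions which are entirely timelike to each other. We do not know whether the third point in corollary \ref{threepoints} can be omitted.
\end{rem}

\section{The Klein-Gordon field near a spacelike helix}

Corollary \ref{threepoints} is false for the free massless scalar field, because a plane wave can be supported in a thin null slab which meets $I(p,q)$ and avoids the three points. Such a slab separates $p$ from $q$, so this simple idea cannot work for a connected set. We show that theorem \ref{main} fails for connected sets nevertheless.

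Let $\cF(V)$ be the Weyl algebra of the Klein-Gordon field. It is generated by unitaries $W(f)$, $f\in C_0^\infty(V,\rz)$, with
\[
 W(f)W(f')=e^{-i\int f\,Ef'}\,W(f')W(f),
\]
where $E$ is the difference of the two causal fundamental solutions. Consider the spacelike curve
\[
 \gamma(s)=(s/4,\cos s,\sin s,0,\ldots,0),\qquad0\leq s\leq2\pi,
\]
written in the coordinates $x^0,\ldots,x^{d-1}$. Its endpoints $p=\gamma(0)$ and $q=\gamma(2\pi)$ are timelike separated.

\begin{theorem}\label{free}
 Let $d\geq4$ and $m\geq0$. There is a real smooth solution of $(\square+m^2)\psi=0$ on $\rz^d$ which vanishes near $\gamma$ but not on all of $I(p,q)$. For every sufficiently small connected open neighbourhood $\cO$ of $\gamma$, and every representation $\pi$ of the Weyl algebra,
 \[
  \pi(\cF(\cO))''\neq\pi(\cF(\cO^{\perp\perp}))''.
 \]
\end{theorem}
\begin{proof}
 We first work in $\rz^3$ with points $x=(t,X)$, $X\in\rz^2$, and regard $\gamma$ as a curve there.

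 \medskip\noindent{\sl Step 1: a family of planes.}
 Let
 \[
  g(s)=\tfrac14\big(s-\pi\sin s-\tfrac\pi2(1-\cos s)\big).
 \]
 This function vanishes at $-\pi/2$, $0$ and $\pi$. It is negative for $s\leq-\pi$ and positive for $s>\pi$, and $g'$ has only two zeros per period. So there are no further zeros and all three are simple. The derivative is negative at $0$ and positive at the other two. For $j\in\mathbb Z$ there is an affine function $l_j(t,X)=t+n_j\cdot X+c_j$, with the Euclidean product in $\rz^2$, such that
 \[
  l_j(\gamma(s))=g(s-j\pi/2),\qquad|n_j|=\beta:=\pi\sqrt5/8<1.
 \]
 The complete helix crosses the spacelike plane $l_j=0$ twice upwards and once downwards. We shall pair each upward crossing with the downward crossing of another plane.

 Consider the binary tree whose vertices are the finite words in the letters $-1$ and $2$. The label of a word is $-1$ plus the sum of its letters. Thus the root has label $-1$, and a vertex with label $j$ has children with labels $j-1$ and $j+2$. On the space $\ell^2$ of this tree let $A$ be the adjacency operator, so $\|A\|\leq3$. Let $D(x)$ be the diagonal operator with entry $l_j(x)$ at each vertex with label $j$. For $\epsilon>0$ we define self-adjoint operators with a common domain by
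 \[
  H(x)=D(x)+\epsilon A=t+H(0)+X\cdot\mathbf n .
 \]
 Here $\mathbf n$ is the pair of bounded diagonal operators with entries $n_j$.

 \medskip\noindent{\sl Step 2: for small $\epsilon$, $H$ is invertible along $\gamma$.}
 Write $s=i\pi/2+r$ with $i\in\{0,\ldots,4\}$ and $|r|\leq\pi/4$. Call a vertex near if its label is $i$, $i+1$ or $i-2$, and far otherwise. At the far vertices the entries of $D(\gamma(s))$ have modulus at least some $c>0$ independent of $s$. For $6\epsilon\leq c$ the compression $H_{\rm far}$ of $H(\gamma(s))$ to these vertices therefore satisfies $\|H_{\rm far}^{-1}\|\leq2/c$.

 A vertex with label $i$ is not the root, and its parent has label $i+1$ or $i-2$. Conversely, a vertex with label $i+1$ or $i-2$ has exactly one child with label $i$. The remaining children of near vertices have labels $i-1$, $i+2$ or $i\pm3$ and are far. Hence the compression $H_{\rm near}$ is a direct sum of matrices
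 \[
  \begin{pmatrix}a&\epsilon\\ \epsilon&b\end{pmatrix},\qquad a=g(r),\quad b=g(r-\pi/2)\ \text{ or }\ b=g(r+\pi).
 \]
 By step 1 we have $ab\leq0$, and $|a|$ and $|b|$ are bounded above and below by positive multiples of $|r|$. The inverse of such a matrix has norm at most
 \[
  \frac{|a|+|b|+\epsilon}{|ab|+\epsilon^2}\leq\frac C\epsilon .
 \]
 The Schur complement of $H_{\rm far}$ differs from $H_{\rm near}$ by an operator of norm at most $18\epsilon^2/c$. For small $\epsilon$ it is therefore invertible, and so is $H(\gamma(s))$, for all $s\in[0,2\pi]$. We fix such an $\epsilon<\pi/8$. Since $\|H(x)-H(x')\|\leq2|x-x'|$, there is a $\delta>0$ such that $H(x)$ has no spectrum in $(-\delta,\delta)$ for $x$ in a neighbourhood of $\gamma$.

 \medskip\noindent{\sl Step 3: a function with timelike spectrum.}
 At the midpoint $x_*=(\pi/4,1,0)$ of $[p,q]$ we have $l_{-1}(x_*)=\pi/4+g(\pi/2)=0$. So $H(x_*)$ maps the basis vector of the root to a vector of norm $\sqrt2\,\epsilon$, and it has a spectral value $\mu$ with $|\mu|<\pi/4$. At the point $x_\circ=(\pi/4-\mu,1,0)\in I(p,q)$ the spectrum of $H(x_\circ)$ contains $0$. Choose $f\in C_0^\infty((-\delta,\delta))$ with $f\geq0$ and $f(0)>0$, and a unit vector $e$ with $f(H(x_\circ))e\neq0$. Then
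 \[
  \psi_0(x)=\langle e,f(H(x))e\rangle=\int\hat f(\omega)\,e^{i\omega t}\,\big\langle e,e^{i\omega(H(0)+X\cdot\mathbf n)}e\big\rangle\,d\omega
 \]
 is bounded, continuous and non-negative. It vanishes near $\gamma$ and is positive at $x_\circ$.

 The last scalar product is an entire function of $X\in\cz^2$, bounded by $e^{\beta|\omega||\mathrm{Im}X|}$. By the Paley-Wiener-Schwartz theorem the Fourier transform of $\psi_0$ is supported in the cone $\Gamma=\{(\omega,\xi);\ |\xi|\leq\beta|\omega|\}$.

 \medskip\noindent{\sl Step 4: the solution.}
 We add a coordinate, following Dyson \cite{Dyson}. Let $\rho\geq0$ be a mollifier whose support is so small that $\rho*\psi_0$ still vanishes near $\gamma$ and is positive at $x_\circ$. Let $\vartheta$ be an even real function with bounded derivatives, equal to $1$ near $\Gamma$ and supported within distance $1$ of $\Gamma$. Since $\omega^2-|\xi|^2$ is bounded below on $\supp\vartheta$,
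 \[
  \cos\Big(x^3\sqrt{\omega^2-|\xi|^2-m^2}\Big)\,\vartheta(\omega,\xi)\,\hat\rho(\omega,\xi)
 \]
 is a Schwartz function of $(\omega,\xi)$ which depends smoothly on $x^3$. Applying it to $\psi_0$ as a Fourier multiplier gives a real smooth solution $\psi$ of the Klein-Gordon equation on $\rz^4$. On the hyperplane $x^3=0$ it equals $\rho*\psi_0$ and its normal derivative vanishes. This hyperplane is non-characteristic, so by Holmgren's theorem $\psi$ vanishes near $\gamma$ in $\rz^4$. On the other hand $\psi(x_\circ,0)>0$. For $d>4$ we take $\psi$ independent of the remaining coordinates.

 \medskip\noindent{\sl Step 5: the algebras.}
 Let $\cO$ be a bounded connected open neighbourhood of $\gamma$ on which $\psi=0$. Cutting off the Cauchy data of $\psi$ far away, we find a real test function $f'$ with $Ef'=\psi$ on $\cO\cup I(p,q)$. Then $\pi(W(f'))$ commutes with $\pi(\cF(\cO))''$. It anticommutes with $\pi(W(f))$ for a suitably normalized $f$ supported in $I(p,q)\subset\cO^{\perp\perp}$. Hence $\pi(W(f))\notin\pi(\cF(\cO))''$.
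\end{proof}

For the free field the algebra of $\gamma$ thus misses observables of the double cone $I(p,q)$. By corollary \ref{curves}, in an interacting conformal theory the algebra of the same curve contains all of them.

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{AD} V.~Alba and K.~Diab, Constraining conformal field theories with a higher spin symmetry in $d>3$ dimensions, JHEP 03 (2016) 044.

\bibitem{Araki} H.~Araki, A generalization of Borchers theorem, Helv. Phys. Acta 36 (1963) 132.

\bibitem{Borchers} H.-J.~Borchers, \"Uber die Vollst\"andigkeit lorentzinvarianter Felder in einer zeitartigen R\"ohre, Nuovo Cimento 19 (1961) 787.

\bibitem{BCFM} R.~Bousso, H.~Casini, Z.~Fisher and J.~Maldacena, Entropy on a null surface for interacting quantum field theories and the Bousso bound, Phys. Rev. D 91 (2015) 084030.

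\bibitem{CM} H.~Casini and J.~M.~Mag\'an, On completeness and generalized symmetries in quantum field theory, arXiv:2110.11358.

\bibitem{DSW} W.~Driessler, S.~J.~Summers and E.~H.~Wichmann, On the connection between quantum fields and von Neumann algebras of local operators, Commun. Math. Phys. 105 (1986) 49.

\bibitem{Dyson} F.~J.~Dyson, Integral representations of causal commutators, Phys. Rev. 110 (1958) 1460.

\bibitem{FGG} S.~Ferrara, R.~Gatto and A.~F.~Grillo, Conformal invariance on the light cone and canonical dimensions, Nucl. Phys. B 34 (1971) 349.

\bibitem{Haag} R.~Haag, \emph{Local Quantum Physics}, Springer, 1992.

\bibitem{HSSS} D.~Harlow, S.-H.~Shao, J.~Sorce and M.~Srivastava, Disjoint additivity and local quantum physics, arXiv:2509.03589.

\bibitem{HKT} T.~Hartman, S.~Kundu and A.~Tajdini, Averaged null energy condition from causality, JHEP 07 (2017) 066, arXiv:1610.05308.

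\bibitem{Mack1} G.~Mack, Convergence of operator product expansions on the vacuum in conformal invariant quantum field theory, Commun. Math. Phys. 53 (1977) 155.

\bibitem{Mack2} G.~Mack, All unitary ray representations of the conformal group $SU(2,2)$ with positive energy, Commun. Math. Phys. 55 (1977) 1.

\bibitem{MZ} J.~Maldacena and A.~Zhiboedov, Constraining conformal field theories with a higher spin symmetry, J. Phys. A 46 (2013) 214011.

\bibitem{PRV} D.~Poland, S.~Rychkov and A.~Vichi, The conformal bootstrap: theory, numerical techniques, and applications, Rev. Mod. Phys. 91 (2019) 015002.

\bibitem{Requardt} M.~Requardt, Symmetry conservation and integrals over local charge densities in quantum field theory, Commun. Math. Phys. 50 (1976) 259.

\bibitem{Stroh} A.~Strohmaier, On the local structure of the Klein-Gordon field on curved spacetimes, Lett. Math. Phys. 54 (2000) 249, arXiv:math-ph/0008043.

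\bibitem{SW1} A.~Strohmaier and E.~Witten, Analytic states in quantum field theory on curved spacetimes, arXiv:2302.02709.

\bibitem{SW2} A.~Strohmaier and E.~Witten, The timelike tube theorem in curved spacetime, arXiv:2303.16380.

\bibitem{TW} L.~J.~Thomas and E.~H.~Wichmann, On the causal structure of Minkowski spacetime, J. Math. Phys. 38 (1997) 5044.

\bibitem{Witten} E.~Witten, Algebras, regions, and observers, arXiv:2303.02837.

\end{thebibliography}

\end{document}
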